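\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\steiner}{$k$-\textsc{SteinerTree}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sav}{sav}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Shortest Trees with $k$ Steiner Points in Normed Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $P$ of $n$ points in a normed plane, a $k$-Steiner tree is a tree whose vertices are the points of $P$ and at most $k$ other points.

We consider the problem of computing a $k$-Steiner tree of minimum total length, with $k$ as the parameter. The best previous algorithm takes $\OO(n^{2k})$ time. It was not known, for the Euclidean or for the rectilinear norm, whether the exponent can be made independent of $k$. We show that the answer depends only on whether the unit ball is a parallelogram. If it is, the problem can be solved in $2^{\OO(k^2)}n^2$ time. For every other norm, $(k+2)$-SUM reduces to the problem in linear time, and the problem is W[1]-hard whenever the norm is semialgebraic. In particular, the Euclidean problem is W[1]-hard. For the Euclidean norm we also lower the exponent from $2k$ to $k+4$, up to a logarithmic factor, and we show that the problem is FPT for polynomially bounded integer coordinates.
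\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, called \emph{terminals}, and let distances be measured with a fixed norm. A \emph{$k$-Steiner tree} for $P$ is a tree whose vertices are the terminals and at most $k$ other points, called \emph{Steiner points}. Its length is the sum of the lengths of its edges. If the terminals are sites to be joined by cable, then $k$ is the number of additional junctions that one can afford. We study the following optimization problem.
\begin{quote}
\steiner\\
Given a set $P$ of $n$ points and an integer $k\ge 1$, find a $k$-Steiner tree for $P$ of minimum length. This length is denoted by $\opt_k(P)$.
\end{quote}
Equivalently, we look for a set $S$ of at most $k$ points such that the minimum spanning tree (MST) of $P\cup S$ is as short as possible. For $k\ge n-2$ this is the classical Steiner tree problem, which is NP-hard for the Euclidean and the rectilinear norm~\cite{GGJ77,GJ77}. We ask for which norms the problem is fixed-parameter tractable (FPT) in $k$, that is, solvable in $f(k)n^{\OO(1)}$ time for a computable function $f$.

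\paragraph{Related work.}
Georgakopoulos and Papadimitriou~\cite{GP87} solved the Euclidean problem for $k=1$ in $\OO(n^2)$ time, and Kahng and Robins~\cite{KR92} adapted their method to the rectilinear norm. Brazil, Ras, Swanepoel and Thomas~\cite{BRST15} obtained $\OO(n^{2k})$ time for each fixed $k$, for a class of norms that includes those with a polygonal or elliptic unit ball. Bose, D'Angelo and Durocher~\cite{BDD22} obtained $\OO(n^k+n\log n)$ time when the Steiner points have to lie on a given line. To our knowledge these are the best bounds for general $k$, and neither an FPT algorithm nor a parameterized hardness result was known for any norm. In general graphs the problem is W[2]-hard but has a parameterized approximation scheme; see Dvo\v{r}\'ak et al.~\cite{DFK21}.

Much more is known when the longest edge is minimized instead of the total length. Bae et al.~\cite{BCLT11} showed that this bottleneck problem is FPT in the rectilinear plane and asked about the Euclidean plane. Bandyapadhyay et al.~\cite{BLLSX24} gave a positive answer, which extends to the $\ell_p$ planes. Cabello and Gajser~\cite{CG23} solved in $f(k)n\log n$ time the bottleneck problem in which each of the $k$ additional points is confined to its own segment.

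Our starting point is the method of Cabello and Gajser, parts of which go back to~\cite{BCLT11}. An optimal tree differs from the MST of $P$ in only $\OO(k)$ edges. One can therefore try all abstract trees that describe the new part, and pass a small description of the partial solutions bottom-up along each of them. Cabello and Gajser point out an obstacle to doing this for the total length: a partial solution has to remember which terminals it is attached to, and at what cost.

\paragraph{Our results.}
Our first main result is that \steiner\ can be solved in $2^{\OO(k^2)}n^2$ time when the unit ball is a parallelogram (Theorem~\ref{thm:rect}). It follows from a general algorithm that works for every norm, once a set of candidate positions for the Steiner points is given. The main ideas are as follows.
\begin{itemize}
\item As in~\cite{CG23}, we keep the MST of $P$, enumerate $k^{\OO(k)}$ topologies for the new edges, and process each of them bottom-up.
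\item The edges that leave the MST need not be among its $\OO(k)$ longest ones, so we cannot guess them. Instead we express their total length as the degree of a determinant.
\item The determinant shows that, for each subtree and each position of its root, $2^{\OO(k)}$ partial solutions are enough, however the rest of the tree is placed. This removes the obstacle mentioned above.
\item A superfluous partial solution can be recognized with linear programs whose size depends only on $k$.
\end{itemize}

Our second main result is that no other norm behaves in this way. If the unit ball is not a parallelogram, then $(k+2)$-SUM reduces to \steiner\ in linear time (Theorem~\ref{thm:sum}). Already the case $k=1$ is 3SUM-hard. If the norm is also semialgebraic, the problem is W[1]-hard (Theorem~\ref{thm:w1}). This covers the Euclidean norm, the $\ell_p$ norms with rational $1<p<\infty$, and the regular polygons with at least six sides. Thus the total length and the bottleneck have different parameterized complexity in the Euclidean plane, unless $\mathrm{FPT}=\mathrm{W}[1]$. This is our only complexity assumption. We do not use the 3SUM hypothesis or the Exponential Time Hypothesis, for which refutations have recently appeared~\cite{AV26,OpenAI26}.

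The general algorithm also improves the known bounds in the Euclidean plane. We obtain $2^{\OO(k^2)}n^{k+4}\log n$ time, which is better than~\cite{BRST15} for each $k\ge5$. We obtain FPT algorithms for polynomially bounded integer coordinates (Theorem~\ref{thm:euclid}) and for Steiner points on a line (Theorem~\ref{thm:line}).

Several of our tools have predecessors. Pruning partial solutions with a rank bound is the technique of representative families~\cite{Lovasz77,FLPS16,BCKN15}. In its usual form the weights are additive, while ours are not. Reading weights from degrees of determinants is the basic example of a valuated matroid~\cite{DW92}, and Lemma~\ref{le:rank} uses that tropical rank is at most ordinary rank~\cite{DSS05}. On the side of hardness, Subset Sum has been reduced to the classical Steiner tree problem for the Euclidean norm~\cite{RTW97,BTW00} and for regular polygons~\cite{BZ14}. We use the same phenomenon: a tree with prescribed edge directions exists only if the terminals satisfy a linear equation. Those reductions need a number of Steiner points that grows with the input. In ours, $k$ Steiner points select $k+2$ numbers from arbitrarily long lists, and the norm is arbitrary.

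\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation and collects facts about spanning trees. Section~\ref{sec:prune} explains how partial solutions are pruned. Section~\ref{sec:algorithm} contains the general algorithm, and Section~\ref{sec:candidates} its applications. In Section~\ref{sec:tripods} we find the geometric structure that is present in every norm other than a parallelogram, and in Section~\ref{sec:hard} we use it for the reduction. Section~\ref{sec:conclusions} lists the remaining questions.

\section{Notation, numbers and minimum trees}
\label{sec:prelim}

\subsection{Notation}
We write $[n]$ for $\{1,\dots,n\}$ and $|pq|$ for $\|p-q\|$. The total weight of a set of edges $E$ is $w(E)$; between points, weight means length. The algorithms work in $\RR^d$ for a fixed $d\ge 2$.

Abstract trees have \emph{nodes}. A \emph{drawing} $x$ of an abstract forest assigns a point $x_v$ to each node $v$, and different nodes may get the same point. Its length $\len(x)$ is the sum of $|x_vx_{v'}|$ over all edges $vv'$. A connected graph on $P$ and at most $k$ other points contains a $k$-Steiner tree, so coinciding points and cycles never do harm.

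A $k$-Steiner tree is \emph{optimal} if it is shortest and, subject to this, has the fewest Steiner points. An optimal tree is an MST of its vertices, and its Steiner points have degree at least $3$.

\subsection{Representation of numbers}
Running times refer to the real RAM with roots of polynomials of constant degree. Each number that our algorithms compare can be written as an expression whose size depends only on $k$. For the norms of Section~\ref{sec:candidates} and integer input with $b$ bits per coordinate, a comparison can thus be made exactly with $f(k)b^{\OO(1)}$ bit operations~\cite{BPR06}. So our FPT results also hold in the bit model.

A norm is \emph{semialgebraic} if its unit ball is defined by a Boolean combination of polynomial inequalities with integer coefficients. W[1]-hardness refers to deciding whether $\opt_k(P)\le\Lambda$, where $\Lambda$ and the coordinates are integers written in binary.

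\subsection{Properties of minimum spanning trees}
The two claims in this section are standard. We include their short proofs.

\begin{claim}
\label{cl:degree}
For each norm in $\RR^d$, an MST of a finite point set has maximum degree at most $3^d$.
\end{claim}
\begin{proof}
Let $a,b$ be neighbors of the vertex $0$ with $\|a\|\le\|b\|$. Minimality gives $\|a-b\|\ge\|b\|$. For $b'=b\|a\|/\|b\|$ we get $\|a-b'\|\ge\|b\|-\|b-b'\|=\|a\|$. Hence the unit vectors towards the neighbors are at pairwise distance at least $1$. The balls of radius $1/2$ around them have disjoint interiors and lie in a ball of radius $3/2$.
\end{proof}

Let $T$ be a tree with nonnegative edge weights. The \emph{bottleneck distance} $\beta_T(p,q)$ is the largest weight on the path from $p$ to $q$, with $\beta_T(p,p)=0$. It satisfies the ultrametric inequality $\beta_T(p,q)\le\max\{\beta_T(p,s),\beta_T(s,q)\}$. For a collection $F$ of pairs of vertices, called \emph{links}, the \emph{saving} is
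\[
\sav_T(F)=\max\{w(R)\mid R\subseteq E(T),\ T-R+F\text{ is connected}\}.
\]

\begin{claim}
\label{cl:saving}
\begin{enumerate}[a)]
\item The saving depends on $T$ only through the bottleneck distances between endpoints of links. It is a sum of at most $|F|$ of these distances, and their relative order determines which ones.
\item If $T$ is an MST of $P$ and $E_0$ is a set of edges on $P$ such that $E_0+F$ connects $P$, then $w(E_0)\ge w(T)-\sav_T(F)$.
\end{enumerate}
\end{claim}
\begin{proof}
For $t\ge0$, let $T_t$ be the forest of edges of weight at most $t$. Let $c_t$ and $c'_t$ be the numbers of components of $T_t$ and of $T_t+F$. A set of edges of $T$ that connects $V(T)$ together with $F$ has at least $c'_t-1$ edges heavier than $t$. Kruskal's algorithm, started from $F$, attains this bound for all $t$ at once. Since $w(T)=\int_0^\infty(c_t-1)\,dt$, we get
\[
\sav_T(F)=\int_0^\infty(c_t-c'_t)\,dt.
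\]
The integrand is a nonincreasing integer function bounded by $|F|$. It is determined by the pairs of endpoints with $\beta_T\le t$. This proves a). In b), each edge of length at most $t$ has both ends in one component of $T_t$. So $E_0$ also has at least $c'_t-1$ edges longer than $t$, and we integrate.
\end{proof}

\section{Pruning partial solutions}
\label{sec:prune}

In this section $T$ is an MST of $P$, and we assume that $\beta_T$ can be evaluated in constant time. We fix a set $A$ of $m$ abstract nodes, called \emph{ports}, and a forest $F$ on $A$. A map $X$ from $A$ to the vertices of a weighted tree turns the edges of $F$ into links, and we write $\sav(X)$ for their saving in that tree.

Let $B\subseteq A$ be nonempty. A \emph{partial solution} on $B$ is a pair $(X,c)$ of a map $X\colon B\to P$ and a real \emph{cost} $c$. A \emph{completion} is a map $Y\colon A\setminus B\to P$. The \emph{value} of $(X,c)$ for $Y$ is $c-\sav(X\cup Y)$. A subfamily $\XX'$ of a family $\XX$ of partial solutions \emph{represents} $\XX$ if, for every completion, $\XX'$ and $\XX$ have the same minimum value.

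We first show that only a few partial solutions can be indispensable. We will need this for trees other than $T$.

\begin{lemma}
\label{le:rank}
Let $T'$ be a tree with nonnegative weights. For $i\in[N]$, let $X_i\colon B\to V(T')$, $Y_i\colon A\setminus B\to V(T')$ and $c_i\in\RR$ be such that
\[
c_j-\sav(X_j\cup Y_j)<c_i-\sav(X_i\cup Y_j)\qquad\text{for all } i\ne j.
\]
Then $N\le4^m$.
\end{lemma}
\begin{proof}
Attach $m$ new leaves to each vertex of $T'$ with edges of weight $0$, one for each port, and move each port to its own leaf. By Claim~\ref{cl:saving}, no saving changes. Now each map $X=X_i\cup Y_j$ is injective, so its links $X(F)$ form a forest with $r=|E(F)|\le m$ edges. This forest can be extended to a spanning tree of any connected graph that contains it. Hence $\sav(X)$ is the maximum weight of a set $R$ of $r$ edges for which $T'-R+X(F)$ is a spanning tree.

Root $T'$, and let $\chi(p)\in\{0,1\}^{E(T')}$ be the indicator vector of the path from the root to $p$. Let $M(X)$ be the matrix that has one column $\chi(X(a))-\chi(X(b))$ for each edge $ab$ of $F$. Consider a set $R$ of $r$ edges. The restriction of $\chi(p)$ to $R$ depends only on the component of $T'-R$ that contains $p$, and the $r+1$ resulting vectors are affinely independent. Thus the rows $R$ of $M(X)$ form a nonsingular matrix $M(X)_R$ exactly when $T'-R+X(F)$ is a spanning tree.

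Let $\Omega$ be a real $r\times|E(T')|$ matrix whose entries are algebraically independent over $\QQ$, and let $D_t$ be the diagonal matrix with entries $t^{w(e)}$, for $e\in E(T')$. By the Cauchy--Binet formula,
\[
\Phi_t(X):=\det\bigl(\Omega D_tM(X)\bigr)=\sum_{|R|=r}\det(\Omega_R)\det(M(X)_R)\,t^{w(R)}.
\]
The minors $\det(\Omega_R)$ are linearly independent over $\QQ$, and the minors of $M(X)$ are integers. So the leading terms do not cancel, and $|\Phi_t(X)|=\Theta(t^{\sav(X)})$ as $t\to\infty$.

Consider the $N\times N$ matrix with entries $t^{-c_i}\Phi_t(X_i\cup Y_j)$. By the hypothesis, for large $t$ each diagonal entry exceeds in absolute value the sum of the absolute values of the other entries of its column. Hence the matrix has rank $N$.

On the other hand, separating the ports in $B$ from the others gives $\Omega D_tM(X_i\cup Y_j)=M_i+M'_j$, where $M_i$ depends only on $X_i$ and $M'_j$ only on $Y_j$. We have
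\[
\det(M_i+M'_j)=\sum_{I,J\subseteq[r],\ |I|=|J|}\pm\det\bigl((M_i)_{I,J}\bigr)\det\bigl((M'_j)_{[r]\setminus I,[r]\setminus J}\bigr),
\]
where the signs depend only on $I$ and $J$. So our matrix is a sum of at most $4^r$ matrices of rank at most one, and $N\le4^r$.
\end{proof}

The algorithm never computes these determinants. It uses the bound only to know that the following search succeeds.

\begin{lemma}
\label{le:prune}
Given a family of $N$ partial solutions on $B$, we can find in $2^{\OO(m^2)}N$ time a subfamily of at most $4^m$ members that represents it.
\end{lemma}
\begin{proof}
It suffices to show how to discard one member from a family of $4^m+1$ members in $2^{\OO(m^2)}$ time. Let $V$ be the set of the $2^{\OO(m)}$ terminals used by these members, and let $T_V$ be an MST of $V$ for the weights $\beta_T$. By the ultrametric inequality, $T_V$ and $T$ give the same bottleneck distances on $V$.

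A \emph{virtual completion} is obtained by adding the ports of $A\setminus B$ to $T_V$ as new vertices, one at a time in a fixed order. Each port $a$ is joined to an earlier vertex $\pi(a)$ by an edge of some weight $h_a\ge0$. The values of the members are then measured in the enlarged tree.

Each completion $Y$ gives the same values as some virtual completion. To see this, identify each port $a$ with $Y(a)$, let $\pi(a)$ be an earlier vertex that is nearest to $a$ with respect to $\beta_T$, and let $h_a=\beta_T(a,\pi(a))$. For each earlier vertex $q$ we have $\beta_T(a,q)\ge h_a$, and then the ultrametric inequality gives
\[
\beta_T(a,q)=\max\{h_a,\beta_T(\pi(a),q)\}.
\]
By induction, the enlarged tree has the same bottleneck distances as $T$ on all these vertices, and Claim~\ref{cl:saving} applies.

Call a member \emph{essential} if, for some virtual completion, its value is strictly smaller than that of every other member. A member that is not essential can be discarded. Such a member exists. Otherwise, we choose a witness for each member and attach all the witnesses to $T_V$ simultaneously, on disjoint sets of new vertices. This changes none of the values, and the resulting tree contradicts Lemma~\ref{le:rank}.

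To test whether a member is essential, we try all maps $\pi$ and all ways to order the unknowns $h_a$, with ties, among themselves, $0$ and the weights of $T_V$. There are $(|V|+m)^{\OO(m)}=2^{\OO(m^2)}$ cases. In each case, Claim~\ref{cl:saving} expresses every saving as a known sum of at most $m$ constants and unknowns. So we have to decide the feasibility of $2^{\OO(m)}$ linear inequalities, some of them strict, in at most $m$ nonnegative unknowns. We introduce a common slack variable in $[0,1]$ for the strict inequalities and maximize it by inspecting all vertices of the polyhedron. This takes $2^{\OO(m^2)}$ time.
\end{proof}

\section{Solving the problem over a candidate graph}
\label{sec:algorithm}

A \emph{candidate graph} for $(P,k)$ is a graph $H$ on a finite point set $Q\supseteq P$ with the following property: for some optimal tree, all edges incident to Steiner points belong to $H$. In this section we assume that such a graph is given and that the norm can be evaluated in constant time. The algorithm performs \textbf{Step~1} once, and then \textbf{Step~2} in each iteration of a \textbf{Loop}.

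\paragraph{Step 1.}
We compute an MST $T$ of $P$ and the table of all bottleneck distances. This takes $\OO(n^2)$ time.

\paragraph{Loop.}
A \emph{topology forest} is a possibly empty forest with at most $k$ inner nodes, each of degree between $3$ and $3^d$, such that each component has an inner node. Its leaves are its ports, so there are $m=\OO(k)$ ports. We iterate over the $k^{\OO(k)}$ topology forests. For a topology forest $\tau$, we let $F$ consist of one path through the ports of each component of $\tau$.

A \emph{placement} of $\tau$ is a drawing $x$ that maps the ports to $P$ and the edges to edges of $H$. If $X$ is its restriction to the ports, its \emph{value} is $\len(x)-\sav(X)$.

\begin{lemma}
\label{le:placement}
The minimum value over all placements of all topology forests is $\opt_k(P)-w(T)$.
\end{lemma}
\begin{proof}
Given a placement $x$, let $R\subseteq E(T)$ attain $\sav(X)$. The ends of each link are joined by a path in the drawing. So the drawing and $T-R$ form a connected graph on $P$ and at most $k$ other points, of length at most $w(T)+\len(x)-\sav(X)$.

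Conversely, take an optimal tree as in the definition of $H$. Keep the edges incident to Steiner points, and split each terminal into one leaf per kept edge. By Claim~\ref{cl:degree}, this is a placement $x$ of a topology forest. The other edges of the tree connect $P$ together with the links. By Claim~\ref{cl:saving}, their length is at least $w(T)-\sav(X)$.
\end{proof}

\paragraph{Step 2.}
We find a placement of minimum value for a fixed nonempty $\tau$. Root each component at an inner node. For a node $v$ and a point $q\in Q$, consider the placements of the subtree of $v$ that put $v$ at $q$. Each of them gives a partial solution on the ports of the subtree, with its length as the cost. Let $\XX(v,q)$ be the family of these partial solutions.

We write $\XX+\ell$ for the family obtained by adding $\ell$ to all costs in $\XX$. For families on disjoint sets of ports, $\XX\otimes\YY$ consists of all $(X\cup X',c+c')$ with $(X,c)\in\XX$ and $(X',c')\in\YY$.

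If $v$ is a port, then $\XX(v,q)$ has one member, of cost $0$, for $q\in P$, and it is empty for $q\notin P$. If $v$ has children $v_1,\dots,v_s$, then
\begin{equation}
\label{eq:dp}
\XX(v,q)=\YY(v_1,q)\otimes\dots\otimes\YY(v_s,q),\quad\text{where}\quad
\YY(v_i,q)=\bigcup_{qq'\in E(H)}\bigl(\XX(v_i,q')+|qq'|\bigr).
\end{equation}
The placements of $\tau$ correspond to the product of the families $\bigcup_q\XX(v,q)$ over all roots $v$. We evaluate these formulas bottom-up, one binary operation at a time, and apply Lemma~\ref{le:prune} after each operation. With each member we store a placement that realizes it.

\begin{lemma}
\label{le:dp}
Each computed family represents the corresponding exact family.
\end{lemma}
\begin{proof}
Representation is transitive, and it is clearly preserved by unions and by adding a constant. Suppose that $\XX'$ represents $\XX$ and $\YY'$ represents $\YY$. Take a member of $\XX\otimes\YY$ and a completion $Y$. The map $Y$ and the second factor together form a completion for $\XX$. So the first factor can be replaced by a member of $\XX'$ without increasing the value. In the same way we then replace the second factor by a member of $\YY'$. Thus $\XX'\otimes\YY'$ represents $\XX\otimes\YY$, and the lemma follows by induction.
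\end{proof}

The final family therefore contains a placement of $\tau$ of minimum value. No operation produces more than $16^m$ members, so each takes $2^{\OO(k^2)}$ time, including the pruning. There are $\OO(k)\cdot(|Q|+|E(H)|)$ operations for each topology forest. The best placement is converted into a tree as in Lemma~\ref{le:placement}. We have proved the following.

\begin{theorem}
\label{thm:general}
Fix a norm in $\RR^d$. Given a candidate graph $H$ on $Q$, the problem \steiner\ can be solved in $2^{\OO(k^2)}(n^2+|Q|+|E(H)|)$ time.
\end{theorem}

\section{Constructing candidate graphs}
\label{sec:candidates}

\paragraph{The rectilinear norm.}
Let $Q$ be the Hanan grid~\cite{Hanan66}: the set of at most $n^d$ points that agree in each coordinate with some terminal. Some optimal tree has its Steiner points in $Q$. Indeed, suppose that a value occurs as the $i$-th coordinate of some Steiner points but of no terminal. If we change this value for all of them together, the length changes linearly until the value meets the $i$-th coordinate of another vertex. By optimality the slope is zero. So we can merge the value with another one, and repeat. Hence the complete graph on $Q$, to which we add loops, is a candidate graph.

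We can evaluate~\eqref{eq:dp} without looking at all its edges. Start with the family $\XX(v_i,q)$ at each grid point $q$. On a grid line with consecutive points $q_1,q_2,\dots$ and current families $\XX_1,\XX_2,\dots$, compute
\[
\mathcal L_j=\XX_j\cup(\mathcal L_{j-1}+|q_{j-1}q_j|),\qquad
\mathcal R_j=\XX_j\cup(\mathcal R_{j+1}+|q_jq_{j+1}|),
\]
where missing terms are empty, and replace $\XX_j$ by $\mathcal L_j\cup\mathcal R_j$. We do this for all grid lines in the first direction, then for those in the second direction, and so on. The rectilinear distance is a sum over the coordinates, so the result at $q$ is $\YY(v_i,q)$. We have used $\OO(n^d)$ unions, and we prune after each one. A norm in the plane whose unit ball is a parallelogram becomes rectilinear after a linear map.

\begin{theorem}
\label{thm:rect}
For the rectilinear norm in $\RR^d$, with $d\ge2$ fixed, \steiner\ can be solved in $2^{\OO(k^2)}n^d$ time. For each norm in the plane whose unit ball is a parallelogram, it can be solved in $2^{\OO(k^2)}n^2$ time.
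\end{theorem}

\paragraph{The Euclidean norm.}
Rubinstein, Thomas and Weng~\cite{RTW92} showed that Steiner points of degree five or more are not needed in the Euclidean plane; see also~\cite{BRST15,BDD22}. So we can fix an optimal tree whose Steiner points have degree $3$ or $4$. At each Steiner point the length has gradient zero, which means that the unit vectors along the edges add up to zero. At a point of degree $3$ the angles are therefore $120^\circ$. At a point of degree $4$ the edges form two opposite pairs. They lie on two distinct lines, because no two edges of an MST leave a vertex in the same direction.

We group the edges incident to Steiner points into \emph{pieces}. The three edges at a Steiner point of degree $3$ go to the same piece, and so do opposite edges at a Steiner point of degree $4$. A piece is a tree whose leaves are terminals. If it has $j$ branching points, it has $j+2$ leaves.

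We identify the plane with $\mathbb C$. A \emph{signed sum} of a set $W$ of terminals is a point $\sum_{p\in W}\zeta_p\,p$, where each $\zeta_p$ is zero or a sixth root of unity. The next lemma restates the constructions of Melzak~\cite{Melzak61} and Maxwell (see~\cite{GP68}).

\begin{lemma}
\label{le:melzak}
The line through an edge of a piece contains two distinct signed sums of the leaves of that piece.
\end{lemma}
\begin{proof}
Cut the piece at an interior point $x$ of the edge, and orient one of the two parts away from $x$. Let $\ell$ be its length, $u$ the unit direction of its first edge, and $u_p$ the direction of the edge that enters a leaf $p$. An edge from $a$ to $b$ with direction $u'$ has length $\overline{u'}(b-a)$. At each inner vertex, the incoming direction is the sum of the outgoing ones. Adding over all edges gives $\ell=\sum_p\overline{u_p}\,p-\overline{u}\,x$. Hence $x+\ell u=\sum_pu\overline{u_p}\,p$, and each $u\overline{u_p}$ is a sixth root of unity. The other part gives a signed sum $x-\ell'u$ with $\ell'>0$.
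\end{proof}

So each Steiner point is the crossing of two lines, each spanned by two signed sums. Consider an edge of a piece that has $c\le2$ endpoints which are Steiner points of degree $4$. Its endpoints are determined by $c+1$ pieces. These have at most $k-c$ branching points in total, and thus at most $k-c+2(c+1)\le k+4$ leaves.

For each set $W$ of at most $k+4$ terminals, take $W$ and all crossings of lines spanned by signed sums of $W$, and form a clique on these $2^{\OO(k)}$ points. The union of the cliques is a candidate graph. It can be built in $2^{\OO(k)}n^{k+4}\log n$ time, where we sort to identify equal points.

Now assume that $P\subseteq[U]^2$, and let $\omega=e^{i\pi/3}$. A signed sum of at most $k+2$ terminals has the form $a+b\omega$ for Gaussian integers $a,b$ of absolute value $\OO(kU)$. There are $(kU)^{\OO(1)}$ such points. The complete graph on $P$ and all crossings of lines spanned by them is a candidate graph. We apply Theorem~\ref{thm:general} to both graphs.

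\begin{theorem}
\label{thm:euclid}
In the Euclidean plane, \steiner\ can be solved in $2^{\OO(k^2)}n^{k+4}\log n$ time. If $P\subseteq[U]^2$, it can be solved in $2^{\OO(k^2)}U^{\OO(1)}$ time.
\end{theorem}

\paragraph{Steiner points on a line.}
Suppose that the Steiner points have to lie on a line $\gamma$ of the Euclidean plane, parameterized by arc length. An optimal tree is still an MST of its vertices, and Section~\ref{sec:algorithm} applies unchanged when $Q\subseteq P\cup\gamma$. A Steiner point has at most one neighbor on $\gamma$ on each side. So the set $W$ of its neighbors outside $\gamma$ is nonempty, and it consists of at most $9$ terminals. The position of the Steiner point is a stationary point of
\[
t\mapsto ct+\sum_{p\in W}\|\gamma(t)-p\|
\]
for some $c\in\{-1,0,1\}$. This function is strictly convex, so $W$ and $c$ determine the position. This gives $n^{\OO(1)}$ candidate points, on which we take the complete graph.

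\begin{theorem}
\label{thm:line}
In the Euclidean plane, a shortest tree with at most $k$ Steiner points, all on a given line, can be found in $2^{\OO(k^2)}n^{\OO(1)}$ time.
\end{theorem}

\section{Introducing tripods}
\label{sec:tripods}

From now on we work in a normed plane whose unit ball is not a parallelogram. A \emph{tripod} consists of unit vectors $u_0,u_1,u_2$ and linear functionals $\varphi_0,\varphi_1,\varphi_2$ such that
\begin{enumerate}[a)]
\item $\varphi_0+\varphi_1+\varphi_2=0$;
\item $\varphi_i(x)\le\|x\|$ for all $x$, with equality exactly when $x$ is a nonnegative multiple of $u_i$;
\item no two of the vectors $u_i$ are parallel.
\end{enumerate}
In the Euclidean plane, three unit vectors at $120^\circ$ and the scalar products with them form a tripod. Norming functionals that add up to zero are the usual certificate for a Fermat point~\cite{CG85}. We also need the uniqueness in b) and condition c).

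\begin{lemma}
\label{le:tripod}
If the unit ball is not a parallelogram, then there is a tripod.
\end{lemma}
\begin{proof}
Let $K$ be the dual unit ball, which is not a parallelogram either. In this proof lengths are measured in the dual norm $\|\cdot\|_*$. The supporting lines of $K$ at $\varphi\in\partial K$ correspond to the unit vectors $u$ with $\varphi(u)=1$. So b) holds if $\varphi_i$ is a smooth point of $\partial K$ and $u_i$ corresponds to its tangent. The curve $\partial K$ has only countably many nonsmooth points and countably many maximal segments.

For a fixed direction, the length of a chord of $K$ is a concave and even function of its offset from the origin. Its maximum is $2$, attained at offset zero. This has two consequences. First, at most two chords of a given direction have length $1$ and meet the interior of $K$. Second, $\partial K$ contains no segment of length $2$. Otherwise all chords parallel to it would have length $2$, and $K$ would be the parallelogram spanned by the segment and its negative.

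Call a point of $\partial K$ \emph{free} if it is not an endpoint of a segment of length $1$ contained in $\partial K$. There are uncountably many free points. If $\partial K$ contains no segment, all its points are free. Otherwise take a maximal segment. It is shorter than $2$, so the points near its midpoint are free.

Let $\varphi_0$ be free. As $\varphi$ moves along $\partial K$ from $\varphi_0$ to $-\varphi_0$, the number $\|\varphi_0+\varphi\|_*$ goes from $2$ to $0$. So we can choose $\varphi_1,\varphi_2\in\partial K$ that satisfy a). The segment from $\varphi_0$ to $-\varphi_2=\varphi_0+\varphi_1$ has length $1$ and direction $\varphi_1$. Since $\varphi_0$ is free, it is a chord that meets the interior of $K$. Hence a given $\varphi_1$ arises from only finitely many free points $\varphi_0$, and the same holds for $\varphi_2$. By excluding countably many free points, we can thus assume that $\varphi_0,\varphi_1,\varphi_2$ are smooth and that $\varphi_0$ is not parallel to any segment of $\partial K$.

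It remains to check c). Let $\{i,j,l\}=\{0,1,2\}$ with $i<j$. If $u_i=u_j$, then $\varphi_l(u_i)=-2$, which is impossible. If $u_i=-u_j$, then $\varphi_i$ and $-\varphi_j$ lie on a common supporting line. So $\partial K$ contains the segment between them, which has length $1$ and direction $\varphi_l$. For $i=0$ this contradicts that $\varphi_0$ is free. For $l=0$ it contradicts the choice of the direction of $\varphi_0$.
\end{proof}

We fix a tripod. By c), there are nonzero numbers $\alpha_i$ with $\sum_i\alpha_iu_i=0$. The functionals $\psi_i(x)=\alpha_i\det(u_i,x)$ also add up to zero, and the kernel of $\psi_i$ is $\RR u_i$.

A \emph{full topology} on a set $Z$ is a tree with leaf set $Z$ whose inner nodes have degree $3$. Take a full topology $\tau$. Give each edge $e$ a color $i(e)\in\{0,1,2\}$ so that adjacent edges have different colors, and orient the edges so that each node is a source or a sink. For a leaf $z$ whose edge has color $i$, put $(\varphi_z,\psi_z)=(\varphi_i,\psi_i)$ if $z$ is a sink, and $(\varphi_z,\psi_z)=(-\varphi_i,-\psi_i)$ otherwise.

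For a drawing $x$ and an edge $e$ from $v$ to $v'$, let $x_e=x_{v'}-x_v$. In the following sums the contributions of each inner node cancel, so
\begin{equation}
\label{eq:telescope}
\sum_e\varphi_{i(e)}(x_e)=\sum_{z\in Z}\varphi_z(x_z),\qquad
\sum_e\psi_{i(e)}(x_e)=\sum_{z\in Z}\psi_z(x_z).
\end{equation}
The drawing is \emph{aligned} if each $x_e$ is a multiple of $u_{i(e)}$. It is \emph{tight} if all these multiples are nonnegative.

\begin{lemma}
\label{le:tight}
Fix the positions $x_z$ of the leaves of $\tau$.
\begin{enumerate}[a)]
\item Each drawing has length at least $\sum_z\varphi_z(x_z)$, with equality exactly when it is tight.
\item An aligned drawing exists exactly when $\sum_z\psi_z(x_z)=0$. It is then unique, and it depends linearly on the positions of the leaves.
\end{enumerate}
In particular, a tight drawing is the unique shortest drawing with its leaf positions.
\end{lemma}
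\begin{proof}
Part a) follows from the first identity in~\eqref{eq:telescope}. For b), root $\tau$ at a leaf. Going bottom-up, each inner node has to be the crossing of two nonparallel lines through its children. So there is exactly one drawing with $\psi_{i(e)}(x_e)=0$ for all edges except possibly the edge at the root, and it depends linearly on the leaves. By the second identity in~\eqref{eq:telescope}, the remaining edge satisfies its equation exactly when $\sum_z\psi_z(x_z)=0$.
\end{proof}

Next we build a tight drawing that also beats all other topologies. We repeatedly replace a leaf by a very small fork, as in the Euclidean construction of Paolini, Stepanov and Teplitskaya~\cite{PST15}.

\begin{lemma}
\label{le:base}
For each $k\ge1$ there is a colored and oriented full topology $\tau$ on a set $Z$ of $k+2$ leaves, and a tight drawing $x^*$ of $\tau$, with the following properties. Different nodes have different positions, and each drawing of another full topology on $Z$ with the same leaf positions is strictly longer.
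\end{lemma}
\begin{proof}
For $k=1$ we put the inner node at the origin and the leaves at $u_0,u_1,u_2$. There is no other full topology.

Assume that we have $\tau$ and $x^*$ for some $k$, and let $L=\len(x^*)$. Form $\tau^+$ by attaching two new leaves $a,b$ to a leaf $z$, and extend the coloring and the orientation. For $\eta\ge0$, extend $x^*$ to the tight drawing of $\tau^+$ in which both new edges have length $\eta$. Its length is $L+2\eta$, and for small $\eta>0$ the positions are distinct. For each of the finitely many full topologies, the minimum length of a drawing is attained and is continuous in the leaf positions. So it suffices to show that, for $\eta=0$, only $\tau^+$ has a drawing of length at most $L$.

Take such a drawing of a full topology $\tau'$; both $a$ and $b$ are at $x^*_z$. Delete $a$, suppress its neighbor, and rename $b$ as $z$. We get a drawing of a full topology on $Z$, which has length at least $L$ by induction and Lemma~\ref{le:tight}. So the edge of $a$ had length zero. If instead we delete $b$, suppress its neighbor and rename $a$ as $z$, we again get length at most $L$. The result must be $\tau$ with the drawing $x^*$, where the edge of $z$ has positive length. Thus deleting $b$ has changed the edge of $a$, which means that $a$ and $b$ have the same neighbor in $\tau'$. Hence $\tau'=\tau^+$.
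\end{proof}

We fix $\tau$ and $x^*$ as in Lemma~\ref{le:base}. Let $L=\len(x^*)$, and let $\rho>0$ be the smallest distance between two nodes in $x^*$.

\begin{lemma}
\label{le:stable}
There is some $\mu>0$ with the following property. Suppose that a tree on $Z$ and at most $k$ other nodes is drawn with each $z\in Z$ at $x^*_z$ and with length at most $L+\mu$. Then the tree is $\tau$, the length is at least $L$, and each node is within $\rho/4$ of its position in $x^*$.
\end{lemma}
\begin{proof}
First suppose that the length is at most $L$. Repeatedly delete leaves outside $Z$ and suppress nodes of degree $2$ outside $Z$. Then split nodes, using edges of length zero, until we have a full topology on $Z$. The length does not increase, so by Lemmas~\ref{le:tight} and~\ref{le:base} the result is $\tau$ with the drawing $x^*$. It has no edge of length zero, so nothing was split. It has $k$ inner nodes, so nothing was deleted or suppressed. Hence we started with $\tau$ and $x^*$.

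If no $\mu$ had the property, there would be counterexamples whose lengths tend to $L$. There are finitely many trees, and the drawings are bounded. So a subsequence uses a single tree and converges to a drawing of length $L$. This tree is $\tau$ and the limit is $x^*$, a contradiction.
\end{proof}

\section{Reducing from $(k+2)$-SUM}
\label{sec:hard}

An instance of $(k+2)$-SUM consists of $k+2$ nonempty sets of numbers, of total size $n$. We index them as $I_z$, for $z\in Z$. The question is whether we can choose numbers $a_z\in I_z$ with $\sum_za_z=0$. After scaling, we may assume that all numbers lie in $[-1,1]$.

\paragraph{The construction.}
For each leaf $z$, the functionals $\varphi_z$ and $\psi_z$ are linearly independent. Let $v_z$ be the vector with $\varphi_z(v_z)=0$ and $\psi_z(v_z)=1$. Because $x^*$ is tight, the points $x_z=x^*_z+\varepsilon a_zv_z$ satisfy
\begin{equation}
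\label{eq:leaves}
\sum_z\varphi_z(x_z)=L,\qquad\sum_z\psi_z(x_z)=\varepsilon\sum_za_z.
\end{equation}
Choose $\delta>0$ with $(6k+7)\delta<\min\{\mu,\rho/2\}$. Then choose $\varepsilon>0$ so small that
\begin{itemize}
\item $\varepsilon\|v_z\|\le\delta$ for all $z$, and
\item for all $a_z\in[-1,1]$ with $\sum_za_z=0$, the aligned drawing with leaves $x_z$ is tight.
\end{itemize}
The second condition can be met because the aligned drawing depends continuously on the leaves and all edges of $x^*$ have positive length. These constants depend only on the norm and on $k$.

We replace each leaf $z$ by the \emph{cluster}
\[
C_z=\{x^*_z+\varepsilon av_z\mid a\in I_z\}.
\]
The points of $C_z$ are collinear, so an MST of $C_z$ has length $\lambda_z=\varepsilon\|v_z\|(\max I_z-\min I_z)\le2\delta$. The instance of \steiner\ is
\[
P=\bigcup_{z\in Z}C_z,\qquad\Lambda=L+\sum_{z\in Z}\lambda_z.
\]
The next lemma says that a short tree has no Steiner points to spare for the clusters.

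\begin{lemma}
\label{le:structure}
Each $k$-Steiner tree for $P$ of length at most $\Lambda+\delta$ consists of a spanning tree of each cluster and a drawing of $\tau$ that puts each leaf $z$ at a point of $C_z$.
\end{lemma}
\begin{proof}
Let $G$ be such a tree. Its length is at most $L+(2k+5)\delta$. Identify the points of each cluster $C_z$ to a single node $z$, and let $E'\subseteq E(G)$ be a spanning tree of the resulting connected multigraph. We have $|E'|\le2k+1$. If we move the endpoints in each $C_z$ to $x^*_z$, the length of $E'$ changes by at most $(4k+2)\delta$. We get a drawing of length at most $L+(6k+7)\delta$, to which Lemma~\ref{le:stable} applies. So $E'$ forms the tree $\tau$, and $w(E')\ge L-(4k+2)\delta$. Moreover, each vertex of $G$ is within $\rho/4$ of the position of its node in $x^*$.

It follows that the edges of $G$ outside $E'$ have total length at most $(6k+7)\delta<\rho/2$. An edge between vertices that belong to different nodes has length at least $\rho/2$. So each edge outside $E'$ lies within a cluster. Exactly one edge leaves each cluster, and therefore each cluster induces a connected subgraph of $G$.
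\end{proof}

\begin{theorem}
\label{thm:sum}
Fix $k\ge1$ and a norm in the plane whose unit ball is not a parallelogram. Then $(k+2)$-SUM reduces in $\OO(n)$ time to deciding whether $\opt_k(P)\le\Lambda$ for a set $P$ of $n$ points. The reduction runs on a real RAM and uses constants that depend on the norm and on $k$.
\end{theorem}
\begin{proof}
The instance is built in linear time. Suppose that there are numbers $a_z\in I_z$ with sum zero. By~\eqref{eq:leaves}, Lemma~\ref{le:tight} and the choice of $\varepsilon$, there is a drawing of $\tau$ of length $L$ with each leaf $z$ in $C_z$. Adding an MST of each cluster shows that $\opt_k(P)\le\Lambda$.

Conversely, suppose that $\opt_k(P)\le\Lambda$. The spanning trees of the clusters in Lemma~\ref{le:structure} have total length at least $\sum_z\lambda_z$. So there is a drawing of $\tau$ of length at most $L$ with leaves $x^*_z+\varepsilon a_zv_z$, for some $a_z\in I_z$. By~\eqref{eq:leaves} and Lemma~\ref{le:tight}, the drawing is tight, and hence $\sum_za_z=0$.
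\end{proof}

To pass to the bit model we need a gap between the two answers. We use the \L{}ojasiewicz inequality~\cite[Corollary 2.6.7]{BCR98}: if $g_1,g_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $g_2$ vanishes wherever $g_1$ does, then $|g_2|^\nu\le C|g_1|$ for some positive integers $\nu$ and $C$.

\begin{theorem}
\label{thm:w1}
For each semialgebraic norm in the plane whose unit ball is not a parallelogram, \steiner\ is W[1]-hard with respect to $k$.
\end{theorem}
\begin{proof}
The problem $(k+2)$-SUM with binary integers is W[1]-hard~\cite{DF95,ALW14}. We recall a reduction from Multicolored Clique~\cite{CFK15}, with vertex set $[N]$. Use one set for each color and one for each pair of colors, and write numbers in base $N$ with one position for each ordered pair of distinct colors. A vertex $p$ of color $i$ has digit $p$ at all positions $(i,j)$. An edge $pq$ between colors $i$ and $j$ has digit $-p$ at position $(i,j)$ and $-q$ at position $(j,i)$. The total at each position has absolute value less than $N$. So a choice has sum zero exactly when all totals vanish, that is, when it describes a clique.

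Now take an instance with integers of absolute value at most $U$, and divide them by $U$. The conditions that define the tripod, $\psi_i$, $x^*$, $\mu$, $\delta$ and $\varepsilon$ are first-order formulas over the reals with integer coefficients. By quantifier elimination~\cite{BPR06}, we can find $\tau$ and real algebraic values for all of them in time that depends only on $k$.

On the unit ball, $\psi_i(x)$ vanishes wherever $\|x\|-\varphi_i(x)$ does. So there are constants $\nu$ and $C$, depending only on the norm, such that
\begin{equation}
\label{eq:loj}
|\psi_i(x)|^\nu\le C\bigl(\|x\|-\varphi_i(x)\bigr)\qquad\text{for }\|x\|\le1\text{ and }i=0,1,2.
\end{equation}
Suppose that the instance has no solution, and consider a $k$-Steiner tree of length at most $\Lambda+\delta$. The drawing $x$ of Lemma~\ref{le:structure} has length at most $D=L+\delta$, and its leaves satisfy $|\sum_za_z|\ge1/U$. By~\eqref{eq:telescope} and~\eqref{eq:leaves}, some edge $e$ has $|\psi_{i(e)}(x_e)|\ge\varepsilon/((2k+1)U)$. Applying~\eqref{eq:loj} to $x_e/D$, we get
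\[
\len(x)-L=\sum_{e'}\bigl(\|x_{e'}\|-\varphi_{i(e')}(x_{e'})\bigr)\ge\frac DC\left(\frac{\varepsilon}{(2k+1)DU}\right)^{\nu}.
\]
Let $\Gamma$ be the minimum of $\delta$ and the right-hand side. Then $\opt_k(P)\le\Lambda$ if the instance has a solution, and $\opt_k(P)\ge\Lambda+\Gamma$ otherwise.

Round the terminals to a dyadic grid so that they stay distinct and each moves by at most $\Gamma/(10(n+k))$. A $k$-Steiner tree has fewer than $n+k$ edges, so $\opt_k$ changes by at most $\Gamma/5$. Any dyadic number within $\Gamma/5$ of $\Lambda+\Gamma/2$ then separates the two cases. All these numbers need $\OO(\log(nU))+f(k)$ bits, for a computable $f$. Scaling them to integers completes an FPT reduction.
\end{proof}

Theorems~\ref{thm:rect} and~\ref{thm:w1} together give the classification.

\begin{corollary}
Assume that $\mathrm{FPT}\ne\mathrm{W}[1]$. For a semialgebraic norm in the plane, \steiner\ is FPT with respect to $k$ if and only if the unit ball is a parallelogram.
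\end{corollary}

\section{Conclusions}
\label{sec:conclusions}

The Steiner points of a shortest $k$-Steiner tree interact in two ways: through the edges they remove from the MST, and through their positions. The first interaction is tractable for every norm, by Theorem~\ref{thm:general}. The second is tractable for parallelograms, where the positions stay on a grid. For every other norm, the position of a Steiner point can encode a sum of numbers taken from all the clusters below it. For norms that are not semialgebraic we have shown this only on the real RAM.

Three questions remain.
\begin{itemize}
\item Can the rectilinear problem be solved in $f(k)n\log n$ time, like the bottleneck problem of~\cite{CG23}? Can the factor $2^{\OO(k^2)}$, which comes from Lemma~\ref{le:prune}, be made single-exponential?
\item What is the right exponent in the Euclidean plane? Ours is $k+4$, while $(k+2)$-SUM can be solved with exponent $\lceil k/2\rceil+1$, and slightly less for odd $k$~\cite{CIMY26}.
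\item Which norms are tractable in $\RR^d$ for $d\ge3$? The rectilinear norm is, by Theorem~\ref{thm:rect}. The $\ell_p$ norms with rational $1<p<\infty$ are W[1]-hard, because projecting onto a coordinate plane does not lengthen a tree. We do not have a full classification.
\end{itemize}

\end{document}
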